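# A short proof of the Burde–de Graaf classification of Novikov algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burde and de Graaf classified the three-dimensional Novikov algebras over $\mathbb R$ and $\mathbb C$, and the four-dimensional complex Novikov algebras with nilpotent Lie algebra. We prove the whole classification by hand, including all non-isomorphism statements. The proof uses only linear algebra and the theorems of Lie and Engel. It also gives three small corrections to the four-dimensional list in their preprint.

## 1. Introduction

All algebras are finite-dimensional over $F=\mathbb R$ or $\mathbb C$. A *Novikov algebra* satisfies

$$(xy)z=(xz)y, \tag{N1}$$

$$x(yz)-y(xz)=[x,y]z, \tag{N2}$$

where $[x,y]=xy-yx$. The commutator is a Lie bracket. If the resulting Lie algebra is nilpotent, we call the algebra *Lie nilpotent*. It is *complete* if all right multiplications are nilpotent. A commutative product satisfying (N1) is associative.

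**Previous work.** Bai and Meng classified the complex Novikov algebras of dimension at most three [BM1], and the complete Lie nilpotent ones of dimension four [BM2]. Burde and de Graaf [BG] added the real case in dimension three and removed completeness in dimension four.

For each Lie algebra, Burde and de Graaf solve the equations for the structure constants and find the orbits of the automorphism group. They settle the remaining isomorphism questions with Gröbner bases in Magma. They rely on earlier lists of solvable Lie algebras and of nilpotent commutative algebras, and they print the results without most of the calculations. The list in [BB] comes from the same method.

Karimjanov, Kaygorodov and Khudoyberdiyev [KKK] reproved the part concerning four-dimensional *nilpotent* algebras. They start from earlier classifications and compute cohomology spaces, automorphism groups and orbits for the three-dimensional quotients. I know of no proof of the whole classification other than [BG].

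**What is new.** We give a complete proof that needs no computer and no earlier classification of algebras. In place of a separate orbit problem for each Lie algebra, we split the algebra into canonical summands of three kinds.

1. *Nilpotent summands.* Most cases reduce to conjugacy of $2\times2$ matrices or to a rank-one condition on a bilinear form.
2. *Other Lie nilpotent summands.* Each is equivalent to a nilpotent commutative algebra of one dimension less, together with a nilpotent derivation.
3. *The remaining summands, in dimension at most three.* Four equations on a space of dimension at most two describe them all, over both fields.

I do not claim the general structure theory as new. Lemma 1 is essentially due to Zelmanov [Ze]. The product in Lemma 2 is the Gelfand–Dorfman construction [GD] in Filippov's form [Fi]. Recovering the structure from a distinguished element is a familiar device for simple Novikov algebras; see [Xu]. Sections 4.2 and 4.3 are related to the calculations in [KKK], where the factor in (6) also appears. All of this is proved below. Section 7 matches our lists with the tables of [BG].

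## 2. The classification

Unlisted products are zero, $\varepsilon\in\{0,1\}$, and four-dimensional entries are over $\mathbb C$ only. A point $(\alpha:\beta)$ of the projective line is represented by $(1,\beta)$ or $(0,1)$. We write $\omega$ for the determinant form on $F^2$, $E_{ij}$ for the $2\times2$ matrix units, and $h=\operatorname{diag}(1,-1)$.

### List I: nilpotent algebras

| Name | Space or basis | Products |
|---|---|---|
| $Z_n$, $1\le n\le4$ | $F^n$ | none |
| $S(m,k)$, $1\le k\le m\le3$ | $x_1,\dots,x_m,z$ | $x_1^2=\dots=x_k^2=z$ |
| $S'$, over $\mathbb R$ only | $x,y,z$ | $x^2=-y^2=z$ |
| $H(T)$ | $F^2\oplus Fz$ | $uv=\omega(u,Tv)z$ for $u,v\in F^2$ |
| $H_\varepsilon(T)$ | $H(T)\oplus Fr$ | those of $H(T)$, and $r^2=\varepsilon z$ |
| $J_\varepsilon$ | $x,y,r,z$ | $xy=ry=yr=z$, $x^2=\varepsilon z$ |
| $K(B,C)$ | $F^2\oplus Fz\oplus Fw$ | $uv=\omega(u,Bv)z+\omega(u,Cv)w$ for $u,v\in F^2$ |
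| $G$ | $x,y,z,w$ | $x^2=y$, $xy=z$, $yx=w$ |
| $G_3(\alpha:\beta)$ | $x,y,z$ | $x^2=y$, $xy=\alpha z$, $yx=\beta z$ |
| $G_4(\alpha:\beta;\kappa)$ | $x,y,z,w$ | $x^2=y$, $xy=\alpha z$, $yx=\beta z+\kappa w$, $xz=(2\alpha-\beta)w$, $zx=\beta w$, $y^2=\alpha\beta w$ |
| $X(\sigma,\tau;p,q)$ | $x,y,z,w$ | $xy=z$, $xz=\sigma w$, $zy=-yz=\tau w$, $y^2=pw$; also $yx=qw$ if $\sigma=1$, and $x^2=qw$ if $\sigma=0$ |
| $Y(\alpha:\beta;p,q)$ | $x,y,z,w$ | $x^2=z$, $xz=\alpha w$, $zx=\beta w$, $y^2=pw$; also $yx=qw$ if $\alpha=1$, and $xy=-qw$ if $\alpha=0$ |

The parameters range as follows.

- $T$ is a matrix of trace $1$, up to conjugacy. Thus $T=\frac12I$, or $T$ is non-scalar and is specified by its determinant.
- $(B,C)$ is one of the following, with $c\in\mathbb C$:
$$(E_{12},E_{21}),\quad (E_{12},h),\quad (h,I),\quad (h,I+E_{12}+cE_{21}),\quad (E_{12},I+ch),\quad (E_{12},I+E_{21}).$$
- In $G_4$, either $\kappa=0$, or $\kappa=1$ and $(\alpha:\beta)\in\{(1:0),(1:1)\}$.
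- In $X$, if $(\sigma,\tau)=(1,0)$ or $(0,1)$, then $p,q\in\{0,1\}$. Otherwise $(\sigma,\tau)=(1,1)$, and $(p,q)\in\mathbb C^2$ is taken up to a nonzero factor.
- In $Y$, we have $p,q\in\{0,1\}$, with $pq=0$ unless $\alpha=\beta$.

### List II: algebras defined by a derivation

Let $(M,\cdot)$ be a nilpotent commutative associative algebra with a nilpotent derivation $D$. Adjoin a unit and put $D1=0$. Define $U(M,D)=F1\oplus M$ with product

$$xy=x\cdot(y+Dy).$$

The list consists of the following algebras.

- $U(M,0)$, where $M$ is zero or a commutative member of List I of dimension at most three.
- $U'_\varepsilon$, where $M=\langle u,v\rangle$, $u\cdot u=\varepsilon v$, $Du=v$ and $Dv=0$.
- $U_i(a,b,c)$, where $M=M_i=\langle u,v,w\rangle$, $Du=av+bw$, $Dv=cw$ and $Dw=0$, as in the next table.

| $i$ | Commutative product of $M_i$ | $(a,b,c)$ |
|---|---|---|
| 0 | zero | $(0,1,0)$, $(1,0,1)$ |
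| 1 | $u\cdot u=w$ | $(0,1,0)$, $(0,0,1)$, $(1,0,0)$, $(1,0,1)$ |
| 2 | $u\cdot v=w$ | $(0,1,0)$, $(0,1,1)$ |
| 3 | $u\cdot u=v$, $u\cdot v=w$ | $(0,1,0)$, and $(1,b,2)$ for $b\in\mathbb C$ |

### List III: algebras that are not Lie nilpotent

These have the form $Ft\oplus V$, where $V$ is a commutative ideal of dimension one or two and

$$t^2=at+w,\qquad xt=(a+N)x,\qquad tx=(a+N+D)x\qquad(x\in V). \tag{1}$$

Here $a\in F$, $w\in V$ and $N,D\in\operatorname{End}V$.

- $P(a,D,\varepsilon)$ has $V^2=0$, $N=0$ and $D$ not nilpotent. For $\varepsilon=0$, take $w=0$. For $\varepsilon=1$, require $\det(a+D)=0$ and take any $w\notin(a+D)V$. The pair $(a,D)$ is taken up to $(a,D)\sim(sa,sgDg^{-1})$, with $s\in F^\times$ and $g\in GL(V)$.
- $Q(a,q)$ has $V=\langle u,v\rangle$, $D=\operatorname{diag}(1,2)$, $u^2=v$, $N=0$ and $w=qv$. Either $q=0$, or $a=-2$ and $q=1$. Over $\mathbb R$ there is also $Q(-2,-1)$.
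- $Q'(\varepsilon)$ has $V=\langle u,v\rangle$, $D=\operatorname{diag}(1,2)$, $V^2=0$, $Nu=v$, $Nv=0$, $a=-1$ and $w=\varepsilon u$.

The complete algebras in these lists are those of List I and those of List III with $a=0$.

> **Theorem.** Let $A$ be a Novikov algebra of dimension at most three over $\mathbb R$ or $\mathbb C$, or a Lie nilpotent Novikov algebra of dimension four over $\mathbb C$. Then $A$ is a direct sum of ideals, at most one of them complete, each isomorphic to a member of Lists I–III or, when $F=\mathbb R$, to the field $\mathbb C$. This decomposition is unique.
>
> All listed algebras are Novikov, and those in Lists I and II are Lie nilpotent. With the stated conventions on parameters, no two listed algebras are isomorphic.

## 3. Two structural lemmas

Let $L_x$ and $R_x$ denote left and right multiplication, and put $\operatorname{ad}_x=L_x-R_x$. The Novikov identities give

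$$[R_x,R_y]=0,\quad L_{xy}=R_yL_x,\quad [L_x,L_y]=L_{[x,y]},\quad R_{xy}=[L_x,R_y]+R_yR_x. \tag{2}$$

Let $A^k$ be the span of all products of $k$ elements. By (2) and induction, multiplication by a product of $i$ elements is a linear combination of composites of $i$ multiplications. Hence

$$A^{k+1}=AA^k+A^kA. \tag{3}$$

Call a nonzero Novikov algebra a *block* if each $R_x$ has only one complex eigenvalue $\lambda(x)$. Its *weight* $\lambda(x)=\operatorname{tr}R_x/\dim A$ is a linear form. A block is complete exactly when $\lambda=0$.

**Lemma 1.** *A complex Novikov algebra is uniquely a direct sum of blocks, at most one of which is complete. Every complex block has a full flag of ideals. On each factor of the flag, $\operatorname{ad}_x$ acts by a scalar $\rho(x)$ satisfying*

$$\rho(xy)=\rho(x)\lambda(y)=\rho(y)\lambda(x). \tag{4}$$

*Proof.* Let $\mathcal R$ be the commutative unital algebra generated by the $R_x$. By (2), each $[L_x,-]$ is a derivation of $\mathcal R$. A derivation $\delta$ of a commutative algebra kills every idempotent $p$, because $(1-2p)\delta p=0$ and $(1-2p)^2=1$.

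The projections onto the simultaneous generalized eigenspaces $A_\lambda$ of the $R_x$ are idempotents of $\mathcal R$. They therefore commute with all multiplications, so the $A_\lambda$ are ideals. Each $\lambda$ vanishes on the other summands, so only $A_0$ can be complete. Conversely, in any decomposition as in the statement, the weights extended by zero are distinct. Its summands must therefore be the $A_\lambda$.

Now let $A$ be a block. Then $\mathcal R=\mathbb C1\oplus\mathcal N$, where the nilpotent ideal $\mathcal N$ consists of the traceless elements. Commutators are traceless, so $[L_x,\mathcal N]\subseteq\mathcal N$. Thus every $\mathcal N^kA$ is an ideal. On $\mathcal N^kA/\mathcal N^{k+1}A$ we have $R_x=\lambda(x)$, and (2) gives

$$[L_x,L_y]=\lambda(y)L_x-\lambda(x)L_y.$$

On this quotient the operators $L_x$ with $x\in\ker\lambda$ commute, and every bracket is one of them. So the $L_x$ form a solvable Lie algebra, and Lie's theorem refines the chain $\mathcal N^kA$ to a full flag of ideals. Reading (2) on a one-dimensional factor gives (4). ∎

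If $A$ is real, conjugation permutes the blocks of $A\otimes\mathbb C$. A stable block is the complexification of a real block. A conjugate pair gives a real ideal isomorphic to a complex block of nonzero weight, viewed over $\mathbb R$. When $\dim A\le3$, such an ideal is the field $\mathbb C$. It therefore remains only to classify blocks.

**Lemma 2.** *The Lie nilpotent blocks over $F$ are the nonzero nilpotent Novikov algebras and the algebras $U(M,D)$. Two algebras $U(M,D)$ are isomorphic if and only if the pairs $(M,D)$ are isomorphic.*

*Proof.* Let $A$ be a Lie nilpotent block. Apply Lemma 1, after complexifying if necessary. Every $\rho$ is zero, so $L_x$ and $R_x$ are triangular with constant diagonal $\lambda(x)$. If $\lambda=0$, then $A$ is nilpotent by (3).

Otherwise some $L_u$ is invertible. Let $e$ be the unique solution of $ue=u$. Since $(ux)e=(ue)x=ux$, the element $e$ is a right identity, and it is the only one. Put $D=\operatorname{ad}_e$. Then $L_e=1+D$ is invertible, and $[D,L_x]=[L_e,L_x]=L_{Dx}$ shows that $D$ is a derivation. Define

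$$x\cdot y=x(L_e^{-1}y).$$

This product is commutative, because $(ex)\cdot(ey)=(ex)y=(ey)x$. It satisfies (N1), so it is associative, and $e$ is its unit. Since $D$ commutes with $L_e$, it is also a derivation of this product.

Each multiplication operator $m_x$ of $(A,\cdot)$ is some $R_y$, so it has a single eigenvalue. Hence $A=Fe\oplus M$, where $M$ is the ideal of nilpotent elements. The operator $m_{Dx}=[D,m_x]$ is traceless, so $DA\subseteq M$. Thus $A=U(M,D)$, and the pair $(M,D)$ is canonically determined by $A$.

Conversely, in $U(M,D)$ we have

$$(xy)z=x\cdot(y+Dy)\cdot(z+Dz),\qquad x(yz)-(xy)z=x\cdot y\cdot D(z+Dz).$$

These formulas prove (N1) and (N2). Let $x\in c1+M$. On the factors of $A\supset M\supseteq M\cdot M\supseteq\cdots$, the operator $R_x$ acts as $c$ and $\operatorname{ad}_x$ acts as $cD$. So $U(M,D)$ is a block, and it is Lie nilpotent by Engel's theorem. Its right identity is $1$, and the construction above returns $(M,D)$. Finally, a nonzero nilpotent Novikov algebra is clearly a Lie nilpotent block. ∎

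In Sections 4–6 we describe each block by a few parameters and determine how they depend on all the choices made. The resulting normal forms therefore prove both that the lists are exhaustive and that they have no repetitions.

## 4. Nilpotent algebras

Let $A$ be nilpotent. By (3), its powers decrease strictly until they reach zero. Its *type* is the sequence $d_i=\dim A^i/A^{i+1}$. Since $d_2\le d_1^2$, the types in dimension at most four are

$$(n),\quad(m,1),\quad(2,2),\quad(1,1,1),\quad(1,1,2),\quad(1,1,1,1),\quad(2,1,1).$$

Type $(n)$ is $Z_n$.

### 4.1. Types $(m,1)$ and $(2,2)$

Here $A^3=0$, so the identities hold automatically. The algebra is determined by a bilinear map from $V=A/A^2$ whose values span $A^2$.

In the commutative case of type $(m,1)$, this is a nonzero quadratic form up to equivalence and scaling. We obtain $S(m,k)$ and $S'$.

For the other cases, write bilinear forms on a plane uniquely as $\omega(u,Tv)$, and note that

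$$\omega(u,Tv)-\omega(v,Tu)=(\operatorname{tr}T)\,\omega(u,v).$$

**Noncommutative type $(2,1)$.** There is a unique $T\in\operatorname{End}V$ with $uv=[u,Tv]$, and it has trace $1$. This gives $H(T)$, with $T$ determined up to conjugacy.

**Noncommutative type $(3,1)$.** The commutator is a nonzero alternating form on $V$, so its radical is a line $\mathbb Cr$. Put $r^\perp=\{v\in V:rv=0\}$.

If $rV=0$, the product descends to the plane $V/\mathbb Cr$, and we get $H_0(T)$. If $r^2\ne0$, then $V=r^\perp\oplus\mathbb Cr$, and scaling $r$ gives $H_1(T)$. Both planes are intrinsic, so the conjugacy class of $T$ is an invariant.

Otherwise $r^2=0$ and $rV\neq0$. Choose $x\in r^\perp\setminus\mathbb Cr$ and $y\notin r^\perp$. Adding multiples of $r$ to them gives $y^2=yx=0$. Then $xy=[x,y]\ne0$, and scaling gives $J_\varepsilon$. Here $\varepsilon=0$ exactly when the product vanishes on $r^\perp$.

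**Type $(2,2)$.** The forms $\varphi(uv)$, for $\varphi\in(A^2)^*$, correspond to a plane $\Pi\subset\operatorname{End}V$. This plane determines $A$, and a change of basis conjugates it.

If $\Pi\subset\mathfrak{sl}_2$, it is the orthogonal complement of a line under the trace form. That line is conjugate to $\mathbb Ch$ or $\mathbb CE_{12}$. This gives the first two pairs $(B,C)$.

Otherwise $\Pi\cap\mathfrak{sl}_2$ is a line, and there are again two cases.

- The line is $\mathbb Ch$, and $\Pi=\langle h,I+bE_{12}+cE_{21}\rangle$. The stabilizer of the line consists of the monomial matrices. They act by $(b,c)\mapsto(sb,c/s)$ and by exchanging $b$ and $c$. The normal forms are $(0,0)$ and $(1,c)$.
- The line is $\mathbb CE_{12}$, and $\Pi=\langle E_{12},I+ch+dE_{21}\rangle$. The stabilizer consists of the invertible upper triangular matrices. They scale $d$ and add multiples of $d$ to $c$. The normal forms for $(c,d)$ are $(c,0)$ and $(0,1)$.

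### 4.2. One generator

Let $d_1=1$ and $A^3\ne0$. Choose $x\notin A^2$ and put $y=x^2$. Products of degree five vanish. Each Novikov identity is alternating in two variables, so the only conditions are (N1) at $(x,x,y)$ and (N2) at $(x,y,x)$. Together they read

$$y^2=(xy)x,\qquad x(yx)+(yx)x=2(xy)x. \tag{5}$$

They hold automatically if $A^4=0$. Thus type $(1,1,2)$ gives exactly $G$.

In the other two types, write $xy\equiv\alpha z$ and $yx\equiv\beta z$ modulo $A^4$. A change of generator multiplies both classes by the same scalar, so $(\alpha:\beta)$ is an invariant. Type $(1,1,1)$ therefore gives $G_3(\alpha:\beta)$.

In type $(1,1,1,1)$, the elements $xz$ and $zx$ span the line $A^4$. Equations (5) become $y^2=\alpha\,zx$ and $\beta\,xz=(2\alpha-\beta)\,zx$. Equivalently, for a unique $w\ne0$,

$$xz=(2\alpha-\beta)w,\qquad zx=\beta w,\qquad y^2=\alpha\beta w.$$

We may add multiples of $w$ to $z$. The only remaining parameter is thus $\kappa$, defined by $\alpha\,yx-\beta\,xy=\kappa w$.

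Scaling $x$ by $s$ divides $\kappa$ by $s$. Replacing $x$ by an element of $x+sy+A^3$ fixes $w$ and adds $s(\alpha+\beta)z$ to $y$ modulo $A^4$. It therefore changes $\kappa w$ by

$$s\bigl((\alpha+\beta)(\alpha\,zx-\beta\,xz)+(\alpha-\beta)y^2\bigr)=s\beta^2(\beta-\alpha)w. \tag{6}$$

So we can make $\kappa=0$ unless $\beta=0$ or $\beta=\alpha$. In those two cases there are exactly two classes, $\kappa=0$ and $\kappa=1$. This gives $G_4$.

### 4.3. Type $(2,1,1)$

Choose a complement $V$ of $A^2$, a vector $z\in A^2\setminus A^3$, and a nonzero $w\in A^3$. For $u,v\in V$, write

$$uv=b(u,v)z+c(u,v)w,\qquad uz=l(u)w,\qquad zu=r(u)w.$$

Here $b\ne0$ and $(l,r)\ne(0,0)$. Given (N1), identity (N2) says that $u(vv')+(vv')u$ is symmetric in $u,v$. The identities therefore amount to

$$b(u,v)r(v')=b(u,v')r(v),\qquad (l+r)(u)\,b(v,v')=(l+r)(v)\,b(u,v').$$

At least one of $r$ and $l+r$ is nonzero, so $b$ has rank one. The conditions are thus equivalent to

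$$b=f\otimes g,\qquad r\in\mathbb Cg,\qquad l+r\in\mathbb Cf,$$

for nonzero $f,g\in V^*$. The form $c$ is arbitrary. Changing the complement, and adding a multiple of $w$ to $z$, changes $c$ by exactly the forms

$$l\otimes\eta+\eta\otimes r+kb\qquad(\eta\in V^*,\ k\in\mathbb C). \tag{7}$$

**Independent $f,g$.** Let $x,y$ be the dual basis. Modulo $A^2$, each of these vectors is intrinsic up to a scalar. We have $xy\equiv z\pmod{A^3}$ and

$$xz=\sigma w,\qquad zx=0,\qquad zy=-yz=\tau w,$$

with $(\sigma,\tau)\ne(0,0)$. The forms (7) span $\langle f\otimes g,\ \sigma f\otimes f-\tau g\otimes f\rangle$. What remains of $c$ is the pair $(p,q)$ given by

$$y^2=pw,\qquad \tau x^2+\sigma\,yx=qw.$$

Scaling $x,y,z,w$ by $s,t,st,k$ multiplies $(\sigma,\tau,p,q)$ coordinatewise by

$$(s^2t/k,\ \ st^2/k,\ \ t^2/k,\ \ s^3t^2/k^2).$$

Normalize $(\sigma,\tau)$ to $(1,0)$, $(0,1)$ or $(1,1)$. The remaining multipliers of $(p,q)$ are, respectively,

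$$(t/s^2,\ 1/s),\qquad(1/s,\ s/t^2),\qquad(1/s,\ 1/s).$$

They are independent in the first two cases and equal in the third. This gives $X$.

**Dependent $f,g$.** Scale $z$ so that $f=g$, and choose a basis with $f(x)=1$ and $f(y)=0$. Then $x^2\equiv z\pmod{A^3}$ and

$$xz=\alpha w,\qquad zx=\beta w,\qquad yz=zy=0.$$

The ratio $(\alpha:\beta)$ is an invariant, and we fix its representative. Modulo (7), what remains of $c$ is given by

$$y^2=pw,\qquad\alpha\,yx-\beta\,xy=qw.$$

The remaining basis changes are generated by scalings and by $x\mapsto x+ky$. Scaling $x,y$ by $s,t$ multiplies $p,q$ by the independent factors $t^2/s^3$ and $t/s^2$. Replacing $x$ by $x+ky$ adds $k(\alpha-\beta)p$ to $q$. This gives $Y$ and completes List I.

## 5. The other Lie nilpotent blocks

By Lemma 2, we must classify pairs $(M,D)$ with $\dim M\le2$ over $F$, or $\dim M=3$ over $\mathbb C$. In this section all products are taken in $M$. Section 4 gives the possibilities for $M$; in dimension three they are $M_0,\dots,M_3$. We may assume $D\ne0$.

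If $M^2=0$, the Jordan form of $D$ gives $U'_0$ and the two algebras $U_0$. If $M=\langle u,u^2\rangle$, then $Du=cu^2$ with $c\ne0$. Replacing $u$ by $cu$ gives $U'_1$.

**The algebra $M_1$.** A derivation preserves the flag $M\supset\operatorname{Ann}M\supset M^2$. So $D$ has the form $(a,b,c)$ used in List II, and every such map is a derivation. The vanishing of $a$ and the vanishing of $c$ are invariants.

If $a\ne0$, replace $v$ by $Du$. If $a=0\ne c$, subtract a multiple of $v$ from $u$. Either change makes $b=0$. Scaling now gives the four listed triples.

**The algebra $M_2$.** From $uDu=vDv=0$, the map induced by $D$ on $M/M^2$ is diagonal, hence zero. Thus $Du=bw$ and $Dv=cw$, with $b,c$ arbitrary. Automorphisms permute the two isotropic lines of $M/M^2$, and scaling $u,v$ scales $b,c$ independently. The only invariant is the number of nonzero entries of $(b,c)$.

**The algebra $M_3$.** Here $M=\langle u,u^2,u^3\rangle$ and $Du=au^2+bu^3$, with $a,b$ arbitrary. For another generator $u'=su+ku^2+k'u^3$,

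$$Du'=sau^2+(sb+2ka)u^3=(a/s)u'^2+(b/s^2)u'^3.$$

The normal forms for $(a,b)$ are $(1,b)$ and $(0,1)$. This completes List II.

## 6. Blocks that are not Lie nilpotent

Let $A$ be such a block, with $\dim A\le3$. Let $V$ be the set of $x$ for which $\operatorname{ad}_x$ is nilpotent. It is the common kernel in $A$ of the forms $\rho$ of Lemma 1. Thus it is a proper subspace containing $[A,A]$.

This subspace is a hyperplane. That is clear if $\dim[A,A]=2$. If $\dim[A,A]=1$, then $\operatorname{ad}_x$ has rank at most one, so it is nilpotent exactly when its trace is zero.

Hence $V$ is the kernel in $A$ of any nonzero $\rho$. By (4), it is an ideal and $\lambda(V)=0$. As a nilpotent Lie algebra of dimension at most two, $V$ is abelian. It is therefore a commutative associative algebra with nilpotent multiplications. So either $V^2=0$, or $V=\langle u,u^2\rangle$ with $u^3=0$.

Choose $t\notin V$. By (4), the product has the form (1) with $a=\lambda(t)$. Here $N$ is nilpotent, so $N^2=0$, while $D=\operatorname{ad}_t|_V$ is not nilpotent. For $x,y\in V$, the nontrivial identities involving $t$ are as follows.

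| Identity | Triple | Condition |
|---|---|---|
| (N1) | $(t,t,x)$ | $wx=N(a+D)x$ |
| (N1) | $(x,t,y)$ | $(Nx)y=N(xy)$ |
| (N1) | $(t,x,y)$ | $(Nx+Dx)y=(Ny+Dy)x$ |
| (N2) | $(t,x,t)$ | $wx=(aN+DN-ND)x$ |
| (N2) | $(t,x,y)$ | $(N+D)(xy)=(Dx)y+x(Ny+Dy)$ |
| (N2) | $(x,y,t)$ | $x(Ny)=y(Nx)$ |

Since $V$ is commutative, these are equivalent to four equations:

$$wx=N(a+D)x,\quad N(xy)=(Nx)y,\quad D(xy)=2(Dx)y,\quad DN=2ND. \tag{8}$$

**Case 1: $V^2=0$ and $N=0$.** This condition does not depend on $t$, and it makes (8) automatic. Replacing $t$ by $st+x$ changes $(a,D,w)$ to

$$(sa,\ sD,\ s^2w+s(a+D)x).$$

Only the class of $w$ in $V/(a+D)V$ matters. All nonzero classes are equivalent under the centralizer of $D$, because the quotient is at most one-dimensional unless $D$ is scalar. We obtain $P(a,D,\varepsilon)$.

**Case 2: $V^2\ne0$ or $N\ne0$.** By (8), $N$ preserves $V^2$. So $V$ has a basis $u,v$ with

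$$u^2=cv,\quad uv=v^2=0,\quad Nu=nv,\quad Nv=0,\qquad(c,n)\ne(0,0).$$

The last two equations in (8) show that $v$ is an eigenvector of $D$, with eigenvalue twice the eigenvalue on $V/Fv$. These eigenvalues are nonzero. A unique scaling of $t$, followed by adding a multiple of $v$ to $u$, gives $Du=u$ and $Dv=2v$.

Write $w=pu+qv$. Then (8) reduces to

$$cp=n(a+1).$$

The remaining choices are scalings of $u,v$ and substitutions $t\mapsto t+ru+sv$. Such a substitution fixes $a,c$ and gives

$$n\mapsto n+cr,\qquad p\mapsto p+(a+1)r,\qquad q\mapsto q+2nr+cr^2+(a+2)s. \tag{9}$$

If $c\ne0$, a unique $r$ makes $n=0$, and then $p=0$. We can make $q=0$ unless $a=-2$. For $a=-2$, the scalings multiply $q/c$ by an arbitrary nonzero square. This gives $Q(a,q)$ over both fields.

If $c=0$, then $n\ne0$ and $a=-1$. We can make $q=0$, while (9) fixes $p$. Scaling gives $n=1$ and $p\in\{0,1\}$, which is $Q'(p)$.

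Conversely, every algebra in List III satisfies (8). Its right multiplications are triangular with constant diagonal, so it is a block. This completes the proof of the theorem. ∎

## 7. Recovering the tables of Burde and de Graaf

This section translates the theorem into the notation of [BG]. We refer to the arXiv text; I have not compared the journal version. Their family parameter is written $\gamma$.

### Commutative algebras

In dimensions $0,1,2,3,4$, List I gives $1,1,2,4,9$ complex nilpotent commutative algebras, counting the zero space. Direct sums of the algebras $U(M,0)$ give $1,1,2,4,9$ unital ones. Combining one of each kind gives the $12$ algebras of dimension three and the $30$ of dimension four in [BG]. Over $\mathbb R$, the algebras $S'$, $\mathbb C\oplus Z_1$ and $\mathbb C\oplus\mathbb R$ raise $12$ to $15$.

### Noncommutative algebras of dimension three

The Lie algebras $\mathfrak g_1,\mathfrak g_2^\alpha,\mathfrak g_4,\mathfrak g_5$ correspond to the normal forms of a non-nilpotent $D$ under conjugacy and scaling. These are the identity, the non-scalar matrices of trace $1$, and the traceless matrices of determinant $-1$ and $1$. The last two are equivalent over $\mathbb C$. Only for these two does a nontrivial scaling remain, namely $-1$, and it accounts for the isomorphisms $a\leftrightarrow-a$ in [BG].

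| Lie algebra | Entries of [BG] | Our names |
|---|---|---|
| $\mathfrak g_1,\mathfrak g_2^\alpha,\mathfrak g_4,\mathfrak g_5$ | $N_1$; $N_2$ where present | $P(a,D,0)$; $P(a,D,1)$, with $t=e_1$ |
| $\mathfrak g_2^{-2/9}$ | $N_3$; $N_4$ | $Q'(0)$; $Q'(1)$ |
| | $N_5(\gamma)$, $\gamma\ne-\frac29$ | $Q(9\gamma,0)$ |
| | $N_5(-\frac29)$; $N_6$; $N_7$ | $Q(-2,q)$ with $q=-1;\ 0;\ 1$ |
| $\mathfrak g_2^0$ | $N_8(\gamma)$, $\gamma\ne0$; $N_9$ | $P(\gamma,1,0)\oplus Z_1$; $P(-1,1,1)\oplus Z_1$ |
| | $N_{10}(\gamma)$; $N_{11}$ | $P(\gamma,1,0)\oplus F$; $P(-1,1,1)\oplus F$ |
| $\mathfrak g_3$ | $N_1(\gamma)$ | $G_3(\gamma+1:\gamma)$ |
| | $N_2(\gamma)$ | $H(T)$, with $T$ non-scalar and $\det T=\gamma$ |
| | $N_3$; $N_4$; $N_5$ | $U'_1$; $U'_0$; $H(\frac12I)$ |

In the rows for $\mathfrak g_2^0$, the one-dimensional summand is spanned by $e_3-e_2$. For $\mathfrak g_2^{-2/9}$, use $t=3e_1$, $u=3e_3-2e_2$ and $v=3e_3-e_2$. When $a=-2$, the quantity $cq-n^2$ is unchanged by (9). Its values for $N_5(-\frac29),N_6,N_7$ are $-6,0,3$. Thus the first and third are isomorphic over $\mathbb C$ but not over $\mathbb R$.

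### Noncommutative algebras of dimension four

A form with Gram matrix $(b_{ij})$ corresponds to $T=\begin{pmatrix}-b_{21}&-b_{22}\\ b_{11}&b_{12}\end{pmatrix}$. Put $T_\gamma=\operatorname{diag}(-\gamma,\gamma+1)$, and let $T_*$ be the Jordan block with eigenvalue $\frac12$. These represent all complex conjugacy classes of trace $1$. The only repetitions are $T_\gamma\sim T_{-1-\gamma}$. In each summand from List II below, the right identity is $e_1$.

| Indices $i$ of $N_i^{\mathfrak h_1}$ | Our names, in order |
|---|---|
| 1, 10, 11 | $H_0(T_\gamma)$, $H_1(T_\gamma)$, $H_1(T_*)$ |
| 6, 9 | $J_0$, $J_1$ |
| 2, 4 | $K(E_{12},I-(2\gamma+1)h)$, $K(E_{12},I+E_{21})$ |
| 13, 15 | $K(h,I)$, $K(h,I+E_{12}-4\gamma E_{21})$ |
| 14, 16 | $G$, $G_4(1:1;1)$ |
| 3, 7, 12 | $Y(\gamma:\gamma+1;p,q)$ with $(p,q)=(0,0),(0,1),(1,0)$ |
| 5, 8 | $Y(1:1;0,1)$, $Y(1:1;1,1)$ |
| 19, 23 | $U_0(0,1,0)$, $U_3(0,1,0)$ |
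| 20 (corrected), 21, 25 | $U_1(0,1,0)$, $U_1(1,0,0)$, $U_1(0,0,1)$ |
| 22, 24 | $U_2(0,1,0)$, $U_2(0,1,1)$ |
| 17, 18, 29, 30 | $U'_1\oplus Z_1$, $U'_0\oplus Z_1$, $U'_1\oplus\mathbb C$, $U'_0\oplus\mathbb C$ |
| 26, 27, 28 | $G_3(\gamma:\gamma+1)\oplus\mathbb C$, $H(T_\gamma)\oplus\mathbb C$, $H(T_*)\oplus\mathbb C$ |

The numbering for $\mathfrak h_2$ in [BG] skips $10$.

| Indices $i$ of $N_i^{\mathfrak h_2}$ | Our names, in order |
|---|---|
| 2, 4, 7 | $G_4(1:0;0)$, $G_4(1:0;1)$, $G_4(0:1;0)$ |
| 8 with $\gamma\ne0,-\frac12$ | $G_4(2\gamma+1:2\gamma;0)$ |
| 1, 3, 8 with $\gamma=0$, 9 | $X(1,0;p,q)$ with $(p,q)=(0,0),(0,1),(1,0),(1,1)$ |
| 5, 6, 8 with $\gamma=-\frac12$, 11 | $X(0,1;p,q)$ with $(p,q)=(0,0),(1,0),(0,1),(1,1)$ |
| 12, 13, 14 | $X(1,1;p,q)$ with $(p,q)=(4,-1),(0,0),(1+4\gamma,-\gamma)$ |
| 15, 16, 17 | $U_0(1,0,1)$, $U_1(1,0,1)$, $U_3(1,1-\gamma,2)$ |

We thus recover the lists and isomorphism statements of [BG], with three corrections.

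1. **A missing algebra.** The algebra $H_0(T_*)$ must be added. It is given by $e_1e_2=\frac12e_3$, $e_2e_1=-\frac12e_3$, $e_2e_2=e_3$, with $e_4$ annihilating everything.
2. **A missing isomorphism.** We have $N^{\mathfrak h_1}_{27}(\gamma)\cong N^{\mathfrak h_1}_{27}(-1-\gamma)$, just as for $N^{\mathfrak h_1}_1$ and $N^{\mathfrak h_1}_{10}$.
3. **A misprint.** In $N^{\mathfrak h_1}_{20}$, the product $e_2e_2=e_2$ should be $e_2e_2=e_3$. As printed, (N2) fails at $(e_1,e_2,e_2)$.
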